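# A short proof of the global stability of compressible viscous surface waves in an infinite layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gui and Zhang proved global well-posedness and decay for a layer of compressible viscous fluid with a free surface, under gravity and without surface tension, for small data of low regularity. We give a short proof of their theorem. It consists of a product inequality, one linear estimate proved at each horizontal frequency, and Banach's fixed point theorem on the whole time axis. The proof also removes a restriction on the indices and improves the time weight in the dissipation estimate.

## 1. Introduction

### 1.1 The problem and the theorem

Let $I=(-b,0)$, $\Omega=I\times\mathbb R^2$ and $\Sigma=\{x_1=0\}$. The variable $x_1$ is vertical, and $\nabla_h=(\partial_2,\partial_3)$. Fix $g>0$, viscosities $\varepsilon>0$ and $\delta\ge0$, and a smooth increasing pressure law $p$. Let $\bar\rho(x_1)$ be the smooth equilibrium density on $[-b,0]$:
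$$(p(\bar\rho))'=-g\bar\rho,\qquad p(\bar\rho(0))=p_{\rm atm},\qquad \bar\rho>0,\qquad \bar\rho'<0 .$$
Then $p'(\bar\rho)>0$, and the enthalpy $h(\rho)=\int_{\bar\rho(0)}^\rho p'(r)\,dr/r$ satisfies $h(\bar\rho)=-gx_1$.

For a displacement $\xi$ put
$$\eta=x+\xi,\qquad J=\det D\eta,\qquad \mathcal A=(D\eta)^{-T},\qquad f=\bar\rho/J .$$
Let $\mathbb D^0v=\nabla v+\nabla v^T-\frac23(\operatorname{div}v)\mathbb I$ and $\mathbb Sv=\varepsilon\mathbb D^0v+\delta(\operatorname{div}v)\mathbb I$. A subscript $\mathcal A$ means that $\nabla$ is replaced by $\nabla_{\mathcal A}=\mathcal A\nabla$. In Lagrangian coordinates the free boundary problem is
$$\partial_t\xi=v,\qquad \bar\rho\,\partial_tv=\operatorname{div}\mathcal T-g\bar\rho e_1,\qquad \mathcal Te_1|_\Sigma=0,\qquad v|_{x_1=-b}=0, \tag{1}$$
where $\mathcal T=J\big(\mathbb S_{\mathcal A}v-(p(f)-p_{\rm atm})\mathbb I\big)\mathcal A$. Set
$$q=h(f)+g\eta^1,\qquad \zeta=\xi^1|_\Sigma,\qquad Q=q|_\Sigma-g\zeta .$$
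By Piola's identity $\operatorname{div}(J\mathcal A)=0$, the momentum equation reads $\bar\rho\partial_tv+\bar\rho\nabla_{\mathcal A}q=J\operatorname{div}_{\mathcal A}\mathbb S_{\mathcal A}v$. The equation $\partial_t\xi=v$ alone implies
$$\partial_tq=-p'(f)\operatorname{div}_{\mathcal A}v+gv^1. \tag{2}$$
Thus (1) is the system studied in [GZ].

Let $k\in\mathbb R^2$ be the horizontal frequency, $\Lambda=(1+|k|^2)^{1/2}$ and $\langle t\rangle=1+t$. We also write $\Lambda$ for the corresponding multiplier. For a weight $\omega(k)$, let $|u|_\omega=\|\omega\hat u\|_{L^2(\mathbb R^2)}$ for functions on a horizontal plane, and $\|u\|_\omega=\|\omega\hat u\|_{L^2(I\times\mathbb R^2)}$ for functions on $\Omega$. The subscript $a,r$ stands for the weight
$$w_{a,r}=|k|^a\Lambda^{r-a}.$$

Throughout the paper,
$$s>2,\qquad 0<\lambda<1,\qquad \tfrac12<\ell\le\tfrac12+\tfrac\lambda4,\qquad \sigma=2\ell-\lambda\in(1-\lambda,\,1-\tfrac\lambda2]. \tag{3}$$
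The functionals of [GZ], where $\ell,\sigma$ are called $\ell_0,\sigma_0$, are
$$\begin{aligned}
\dot{\mathcal E}_r&=\|(v,q)\|_{\sigma,r}^2+|\zeta|_{\sigma,r}^2+|Q|_{\sigma-1,r-1/2}^2+\|(\nabla v,\partial_1q)\|_{\sigma,r-1}^2,\\
\dot{\mathcal D}_r&=\|\nabla v\|_{\sigma,r}^2+|\zeta|_{\sigma+1,r-1/2}^2+|(Q,\partial_tQ)|_{\sigma-1,r-1/2}^2+\|(\partial_t\partial_1q,\nabla^2v,\nabla q,\partial_tv)\|_{\sigma,r-1}^2,\\
\mathcal E_r&=\dot{\mathcal E}_r+\|(\nabla v,q)\|_{-\lambda,-\lambda}^2+|(Q,\zeta)|_{-\lambda,-\lambda}^2,\\
\mathcal D_r&=\dot{\mathcal D}_r+\|(\nabla v,\partial_tv)\|_{-\lambda,-\lambda}^2+|(Q,\partial_tQ)|_{-\lambda,-\lambda}^2,\\
E_r&=\mathcal E_r+\|(\nabla\xi,\nabla^2\xi)\|_{\sigma,r-1}^2 .
\end{aligned}$$
Let ${}_0H^1$ be the space of $H^1(\Omega)$ fields that vanish on the bottom. The phase space $\mathfrak F_r$ consists of the pairs $(\xi,v)$ with $\nabla\xi\in L^2$, $v\in{}_0H^1$ and $E_r<\infty$. The functional $E_r$ is a quadratic form in $(\xi,v,q,Q)$, and the distance between two states is $E_r^{1/2}$ evaluated on the differences of these quantities.

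**Theorem.** *Assume (3). There is $\nu>0$ such that, for all $(\xi_0,v_0)\in\mathfrak F_{s+\ell}$ with $E_{s+\ell}(0)\le\nu^2$, problem (1) has a strong solution $(\xi,v)\in C([0,\infty);\mathfrak F_{s+\ell})$. It satisfies*
$$\sup_{t\ge0}\big(\mathcal E_{s+\ell}+\langle t\rangle^{2\ell}\dot{\mathcal E}_s\big)+\int_0^\infty\big(\mathcal D_{s+\ell}+\langle t\rangle^{2\ell}\dot{\mathcal D}_s\big)\,dt\lesssim\mathcal E_{s+\ell}(0), \tag{4}$$
$$E_s(t)\lesssim E_s(0)+\mathcal E_{s+\ell}(0),\qquad E_{s+\ell}(t)\lesssim E_{s+\ell}(0)+t\,\mathcal E_{s+\ell}(0). \tag{5}$$
*For every $t_0<\infty$, the solution is unique among weak solutions with $v\in L^2(0,t_0;{}_0H^1)$ and $\nabla\xi\in C([0,t_0];L^\infty)$. It is a Lipschitz function of the data with values in $C([0,t_0];\mathfrak F_{s+\ell})$.*

Implicit constants depend only on the physical parameters and on $s,\lambda,\ell$. No compatibility condition is imposed at the free surface, and $\xi_0$ need not vanish on the bottom.

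### 1.2 Previous results and what is new

For incompressible fluids, local existence is due to Beale [Be]. Guo and Tice [GT] proved global existence and decay in the infinite layer by their two-tier energy method. Gui [G] gave a Lagrangian version, and Wang [W] removed the low-frequency assumption.

For compressible fluids, Jang, Tice and Wang [JTW] treated horizontally periodic layers. The infinite layer was settled by Gui and Zhang [GZ, Theorem 1.2]. Their result is the theorem above, with the extra hypotheses $s+\lambda>3$ and $\ell\le(s+\lambda-2)/2$, and with the smaller weight $\langle t\rangle^{\ell+1/2}$ in front of $\dot{\mathcal D}_s$. Sun and Wang [SW] later removed the low-frequency assumption for data in $H^{4N}$, $N\ge4$, satisfying $2N$ compatibility conditions. That result does not contain the theorem of [GZ], of which I know no other proof.

The proof in [GZ] starts from a local existence theorem, stated there without proof (see [GL] for the incompressible case). It then combines nonlinear energy estimates at several levels, localized Stokes regularity, comparison lemmas, interpolation and a two-tier bootstrap.

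The proof below needs no local theory, Stokes regularity, interpolation or bootstrap, and it uses no lemma of [GZ]. It rests on three observations.

1. **One weight contains both tiers.** The linear problem is damped at the rate $\mu(k)=|k|^2/\Lambda^3$. The weight $w_{-\lambda,s+\ell-1}(1+\mu t)^\ell$ measures the bounded energy and the decaying energy at once. The coefficients of the equations are small multipliers for this weight, uniformly in time, although their top norm may grow.
2. **One auxiliary velocity gives the missing dissipation.** Subtracting from $v$ the velocity that instantaneously balances the pressure leaves a self-adjoint parabolic equation. This controls the acceleration, the pressure and the surface together.
3. **Only one scalar source needs structure.** An integrating factor in $x_1$ provides it. All other nonlinear terms are estimated without being expanded.

Several ingredients are adapted from earlier work. Effective fluxes and velocities go back to Hoff [Ho] and Haspot [Ha], and the damped density equation to Matsumura and Nishida [MN]. Solving the stress condition for $\partial_1v$ comes from [G, GZ]. The symbol $\mu$ appears in Leoni and Tice [LT], and time-frequency weights of this type are used in kinetic theory [DYZ]. Global Lagrangian fixed point arguments for problems without gravity appear in [DHMT, OS].

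### 1.3 Classical facts used

* **Korn** [C, Theorem 6.3-4]. On a box, $\|\nabla u\|_{L^2}\lesssim\|\nabla u+\nabla u^T\|_{L^2}$ for $H^1$ fields vanishing on one face.
* **Lions** [Br, Theorem 10.9]. Let $\mathbb V\subset\mathbb H\subset\mathbb V'$ be a Hilbert triple. Let $A:\mathbb V\to\mathbb V'$ be bounded, with $\langle Au,u\rangle\ge c\|u\|_{\mathbb V}^2-C\|u\|_{\mathbb H}^2$. Then $u'+Au=F\in L^2_{\rm loc}\mathbb V'$, with $u(0)\in\mathbb H$ given, has a unique solution in $L^2_{\rm loc}\mathbb V\cap H^1_{\rm loc}\mathbb V'$.
* **Sobolev products** [BCD, Corollary 2.55]. On $\mathbb R^2$, multiplication is bounded from $\dot H^{a}\times\dot H^{a'}$ to $\dot H^{a+a'-1}$ if $|a|,|a'|<1$ and $a+a'>0$.
* **Moser** [T, Lemma A.9]. If $r>0$, $\Phi$ is smooth, $\Phi(0)=0$ and $u$ is vector valued, then $|\Phi(u)|_{H^r}\le C(|u|_{L^\infty})|u|_{H^r}$. Rescaling gives the same inequality for the $\dot H^r$ norms.

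## 2. Reformulation

For a function $u$ on $\Sigma$, or the trace of a function on $\Omega$, let $\tilde u$ be the extension with Fourier transform $e^{|k|x_1}\hat u(k)$. Let $P$ be the projection onto $|k|\le1$. We make three changes of unknown.

### The pressure

Put $\theta=q-g\tilde\zeta$, so that $\theta|_\Sigma=Q$. By (2),
$$\partial_t\theta=\Theta_\xi v:=-p'(f)\operatorname{div}_{\mathcal A}v+g(v^1-\widetilde{v^1}).$$
Let $\rho_*=h^{-1}(h(f)-\theta)$. Then $h(\rho_*)=g(\tilde\zeta-\eta^1)$. Hence $p(\rho_*)=p_{\rm atm}$ on $\Sigma$, and $\nabla_{\mathcal A}p(\rho_*)=g\rho_*(\nabla_{\mathcal A}\tilde\zeta-e_1)$. The momentum equation and the stress condition are therefore equivalent to
$$\bar\rho\partial_tv=\operatorname{div}T+\Psi,\qquad Te_1|_\Sigma=0, \tag{6}$$
where
$$T=J\big(\mathbb S_{\mathcal A}v-(p(f)-p(\rho_*))\mathbb I\big)\mathcal A,\qquad \Psi=-gJ\big((f-\rho_*)e_1+\rho_*\nabla_{\mathcal A}\tilde\zeta\big).$$

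Write $\Xi=(\nabla\xi,\theta)$. The symbol $\mathsf B[u]$ denotes any expression that is linear in $u$ and whose coefficients are smooth functions of $(x_1,\Xi)$ vanishing at $\Xi=0$. Put $\kappa=\bar\rho/p'(\bar\rho)=-\bar\rho'/g$. Since $\rho_*=f$ when $\theta=0$, Taylor's formula gives $f-\rho_*=\kappa\theta+\mathsf B[\theta]$ and $p(f)-p(\rho_*)=\bar\rho\theta+\mathsf B[\theta]$. So, with $T_0=\mathbb Sv-\bar\rho\theta\mathbb I$,
$$T=T_0+\mathsf B[\nabla v,\theta],\qquad \Psi=\bar\rho'\theta e_1-g\bar\rho\nabla\tilde\zeta+\mathsf B[\theta,\nabla\tilde\zeta],\qquad G:=(\Theta_\xi-\Theta_0)v=\mathsf B[\nabla v].$$

### The traction

Let $\mathsf C(\nabla\xi)$ be the matrix multiplying $\partial_1v$ in $Te_1$. At $\nabla\xi=0$ it is $\mathsf C_0=\operatorname{diag}(\varepsilon_1,\varepsilon,\varepsilon)$, where $\varepsilon_1=\delta+\frac43\varepsilon$. Put
$$\tau=\mathsf C_0\mathsf C^{-1}Te_1=T_0e_1+R .$$
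The terms with $\partial_1v$ cancel in $R$, so
$$R=\mathsf B[\nabla_hv,\theta],\qquad Te_1=\tau+\mathsf B[\tau].$$

### The surface

Put
$$\alpha=p'(f)\mathcal A_{11},\qquad \beta=\frac1\alpha\exp\Big(-\int_{-b}^{x_1}\frac g\alpha\Big).$$
At $\xi=0$, $\beta$ equals $\beta_0=\kappa/\bar\rho(-b)$. With $y=v^1-v^1|_\Sigma$ we have $\Theta_\xi v=-\alpha\partial_1y+gy+\Gamma_\xi v$, where
$$\Gamma_\xi v=g(v^1|_\Sigma-\widetilde{v^1})-p'(f)\sum_{(i,j)\ne(1,1)}\mathcal A_{ij}\partial_jv^i .$$
Now $\beta(-\alpha\partial_1y+gy)=-\partial_1(\alpha\beta y)$, and $\alpha\beta=1$ on the bottom. So every $v$ vanishing on the bottom satisfies
$$\int_I\beta\,\Theta_\xi v\,dx_1=-v^1|_\Sigma+\int_I\beta\,\Gamma_\xi v\,dx_1. \tag{7}$$
The first term on the right does not depend on $\xi$. We replace $\zeta$ by
$$z=\zeta+n,\qquad n=P\int_I(\beta-\beta_0)\theta\,dx_1 .$$
If $\partial_t\theta=\Theta_\xi v$, then (7), used for $\xi$ and for $0$, gives
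$$\partial_tn=H-P\int_I\beta_0G\,dx_1,\qquad H:=P\int_I\big(\theta\,\partial_t\beta+\beta\Gamma_\xi v-\beta_0\Gamma_0v\big)dx_1. \tag{8}$$

### The system

For $U=(v,\theta,z,\tau)$ we have arrived at
$$\left\{\begin{aligned}
&\bar\rho\partial_tv=\operatorname{div}T_0+\partial_1R+\bar\rho'\theta e_1-g\bar\rho\nabla\tilde z+F,\\
&\partial_t\theta=\Theta_0v+G,\\
&\partial_tz=v^1|_\Sigma+K,\qquad K:=H-P\textstyle\int_I\beta_0G\,dx_1,\\
&\tau=T_0e_1+R,\qquad \tau|_\Sigma=0,\qquad v|_{x_1=-b}=0,
\end{aligned}\right. \tag{9}$$
where
$$F=\partial_1\mathsf B[\tau]+\sum_{j=2,3}\partial_j\mathsf B[\nabla v,\theta]+\mathsf B[\theta,\nabla\tilde z-\nabla\tilde n]+g\bar\rho\nabla\tilde n .$$

For any small $U$, put $\xi=\xi_0+\int_0^tv$. The formulas above then define $n$ and the sources $\mathbf F(U)=(F,R,G,H)$. The initial value $U_0=(v_0,\theta_0,z_0)$ is computed from $(\xi_0,v_0)$.

Conversely, suppose that $U$ solves (9) with sources $\mathbf F(U)$ and initial value $U_0$. By (8), $\partial_t(z-n)=v^1|_\Sigma$, so $z-n=\xi^1|_\Sigma=\zeta$. By (2), $\theta+g\tilde\zeta$ and $h(f)+g\eta^1$ have the same time derivative and the same initial value, so they agree. Finally $\tau=\mathsf C_0\mathsf C^{-1}Te_1$, and (6) holds. Thus $(\xi,v)$ solves (1).

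## 3. Weights and products

Put $m=s-1>1$ and $\mu=|k|^2/\Lambda^3$. Define
$$W=w_{-\lambda,m+\ell}+\langle t\rangle^\ell w_{\sigma,m},\qquad V=w_{\sigma,m+\ell}+\langle t\rangle^\ell w_{\sigma,m},\qquad M=\langle t\rangle^{-\ell}V .$$
Since $\sigma+\lambda=2\ell$,
$$W=w_{-\lambda,m+\ell}\big(1+(\mu\langle t\rangle)^\ell\big). \tag{10}$$
We have $w_{\sigma,m}\le M\le V\le W$ and $W\gtrsim1+|k|^{\sigma-1}$. Also $V\sim W$ for $|k|\ge1$, and $M$ decreases in $t$. The variant $V$ of $W$ is needed because $\partial_1q_0$ is not assumed to have negative regularity.

For $\omega=\omega(t,k)$, let $\|u\|_{L^p\omega}$ be the $L^p(0,\infty)$ norm of $\|u(t)\|_{\omega(t)}$. Define
$$\begin{aligned}
\|u\|_Z&=\|u\|_{L^2W}+\|\nabla u\|_{L^2V},\\
[U]_t&=\|(\nabla v,\Lambda\theta)\|_{W(t)}+|\Lambda z|_{W(t)}+\|\nabla\theta\|_{V(t)},\\
\|U\|_X&=\sup_t\,[U(t)]_t+\|(\nabla v,\theta,\partial_t\theta)\|_Z+\|(\partial_tv,\nabla\tau,\nabla\tilde z)\|_{L^2W},\\
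\|\mathbf F\|_Y&=\|(F,\Lambda^{-1}\partial_tR)\|_{L^2W}+\|(R,G)\|_Z+\|\langle t\rangle^\ell H\|_{L^2(0,\infty;\dot H^{-\lambda})},\\
\|B\|_{\mathcal M}&=\|(B,\nabla B)\|_{L^\infty M}+\|(\partial_tB,\nabla\partial_tB)\|_{L^2V}.
\end{aligned}$$
The Banach spaces $X$, $Y$ and $\mathcal M$ hold the solutions, the sources and the coefficients. In $X$ we require $v|_{x_1=-b}=0$ and $\tau|_\Sigma=0$, so Poincaré's inequality applies to $v$ and $\tau$. In $Y$ we require $H=PH$. Note that $\|\Lambda u\|_{L^2W}\lesssim\|u\|_Z$.

**Lemma 1.** *On $\mathbb R^2$, uniformly in $t$,*
$$|Bu|_\omega\lesssim|B|_M|u|_\omega\quad\text{for }\omega\in\{W,V,W/\Lambda\}, \tag{11}$$
$$|Bu|_{a,m}\lesssim|B|_{\sigma,m}|u|_{a,m}\quad\text{for }|a|<1, \tag{12}$$
$$|Bu|_{\dot H^{-\lambda}}\lesssim|B|_{\sigma,m}|u|_{\dot H^{\sigma-1}}. \tag{13}$$

*Proof.* Inequality (13) is the Sobolev product law with exponents $2-2\ell$ and $\sigma-1$. Indeed, (3) gives $\sigma\le2-2\ell<1$.

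For (11) and (12), write $\widehat{Bu}(k)$ as an integral of $\hat B(j)\hat u(l)$ over $j+l=k$. Each weight $\omega$ in question satisfies $\omega(k)\sim\omega(l)$ when $|k|\sim|l|$. By Young's inequality, the region $|j|\le|l|/2$ contributes at most $C\|\hat B\|_{L^1}|u|_\omega$. Moreover $\|\hat B\|_{L^1}\lesssim|B|_{\sigma,m}$, because $1/w_{a,m}\in L^2(\mathbb R^2)$ for $a<1$.

By Cauchy–Schwarz, the remaining region contributes at most $C|u|_\omega\big(\int A(j)|\hat B(j)|^2dj\big)^{1/2}$, where
$$A(j)=\int_{|l|<2|j|}\frac{\omega(j+l)^2}{\omega(l)^2}\,dl\lesssim\int_{|l|<3|j|}\Big(\frac{\omega(l)^2}{\omega(j)^2}+\frac{\omega(j)^2}{\omega(l)^2}\Big)dl .$$
The last inequality holds because one of $|l|$ and $|j+l|$ is comparable to $|j|$.

Each $\omega$ is a positive combination of weights $w_{a,r}$ with $r\ge0$ and $|a|\le a_0$, for a fixed $a_0<1$. So the first ratio is $\lesssim(|j|/|l|)^{2a_0}$, and so is the second if $|j|\le1$. These cases contribute $\lesssim|j|^2\le w_{\sigma,m}(j)^2$. If $|j|>1$, then $\omega(j)/\omega(l)\lesssim M(j)/w_{\sigma,m}(l)$ in (11), and $\omega(j)/\omega(l)\lesssim w_{\sigma,m}(j)/w_{a,m}(l)$ in (12). Both bounds are square integrable in $l$. Hence $A\lesssim M^2$ in (11) and $A\lesssim w_{\sigma,m}^2$ in (12). ∎

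Apply (11) on each horizontal plane and use $H^1(I)\subset L^\infty(I)$. For the same three weights we get
$$\|Bu\|_\omega\lesssim\|(B,\nabla B)\|_M\|u\|_\omega,\qquad \|\nabla(Bu)\|_\omega\lesssim\|(B,\nabla B)\|_M\|(u,\nabla u)\|_\omega. \tag{14}$$
So $\mathcal M$ is an algebra, it embeds in $L^\infty$, and it acts boundedly on $Z$. Smooth functions of $x_1$ also act boundedly on $\mathcal M$ and $Z$.

**Lemma 2.** *Let $\Phi(x_1,\Xi)$ be smooth near $\Xi=0$, with $\Phi(x_1,0)=0$. Then $\Xi\mapsto\Phi(x_1,\Xi)$ is Lipschitz from a small ball of $\mathcal M$ to $\mathcal M$.*

*Proof.* We have $M\sim|k|^\sigma+|k|^m+\langle t\rangle^{-\ell}|k|^{m+\ell}$. So Moser's inequality gives $|\Phi(x_1,\Xi)|_M\lesssim|\Xi|_M$ on each plane. (First remove the frequencies near $0$ from $\Xi$; the truncations converge uniformly because $\hat\Xi\in L^1$.) The same bound holds for $\Phi_{x_1}$ and for $\Phi_\Xi-\Phi_\Xi(x_1,0)$. The chain rule and (11) give $\|(\Phi,\nabla\Phi)\|_M\lesssim\|(\Xi,\nabla\Xi)\|_M$.

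Apply this last bound to $\Phi_\Xi-\Phi_\Xi(x_1,0)$, and use (14) on $\partial_t\Phi=\Phi_\Xi\partial_t\Xi$. This gives $\|\Phi\|_{\mathcal M}\lesssim\|\Xi\|_{\mathcal M}$. Finally,
$$\Phi(x_1,\Xi)-\Phi(x_1,\Xi')=\big(\Phi_\Xi(x_1,0)+\Phi_1(x_1,\Xi,\Xi')\big)(\Xi-\Xi'),$$
with $\Phi_1$ smooth and $\Phi_1(x_1,0,0)=0$. The algebra property finishes the proof. ∎

## 4. The linear estimate

**Proposition 3.** *Let $[U_0]_0<\infty$, $v_0\in{}_0H^1$ and $\mathbf F\in Y$. The linear system (9) has a unique solution $U\in X$, and*
$$\|U\|_X\lesssim[U_0]_0+\|\mathbf F\|_Y .$$
*Moreover $(v,\theta,z)$ is continuous in time for the norm $[\,\cdot\,]_0$.*

*Proof.* Fix $k\ne0$ and drop the hats. Now $\nabla=(\partial_1,ik)$, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(I)$. All constants are independent of $k$. Let $\mathcal H=\{\phi\in H^1(I;\mathbb C^3):\phi(-b)=0\}$. For $\phi\in\mathcal H$ and $z\in\mathbb C$,
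$$\Lambda\|\phi\|+\Lambda^{1/2}|\phi(0)|\lesssim\|\nabla\phi\|,\qquad \|\nabla\tilde z\|\sim\Lambda\mu^{1/2}|z|. \tag{15}$$

The Hermitian form
$$\mathfrak a(v,\phi)=\tfrac\varepsilon2(\mathbb D^0v,\mathbb D^0\phi)+\delta(\operatorname{div}v,\operatorname{div}\phi)$$
satisfies $\mathfrak a(\phi,\phi)\sim\|\nabla\phi\|^2$ on $\mathcal H$, even when $\delta=0$. To see this, let $e_*$ be a horizontal unit vector orthogonal to $k$. Then $e_*\cdot(\mathbb D^0\phi)e_*=-\frac23\operatorname{div}\phi$, so $\mathbb D^0\phi$ controls the full symmetric gradient. Now apply Korn's inequality to $\phi(x_1)e^{ik\cdot(x_2,x_3)}$ on $I\times(0,1)^2$.

Put $\pi=\theta+g\tilde z$. The weak form of the momentum equation with $\tau(0)=0$ is
$$(\bar\rho\partial_tv,\phi)+\mathfrak a(v,\phi)=(F,\phi)+L(\phi)\qquad(\phi\in\mathcal H), \tag{16}$$
where
$$\begin{aligned}
L(\phi)&=(\theta,\operatorname{div}(\bar\rho\phi))-g(\bar\rho\nabla\tilde z,\phi)-(R,\partial_1\phi)\\
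&=(\pi,\operatorname{div}(\bar\rho\phi))-g\bar\rho(0)\,z\,\overline{\phi^1(0)}-(R,\partial_1\phi).
\end{aligned}$$
By (15) and Plancherel's theorem, Lions' theorem applies to the system for $(v,\theta,z)$, with $\mathbb V={}_0H^1\times L^2(\Omega)\times L^2(\Sigma)$. It gives a unique weak solution. For almost every $k$, its Fourier transform satisfies (16) and the equations for $\theta$ and $z$. It remains to estimate this solution. Set
$$N=\|F\|+\Lambda\|(R,G)\|+\Lambda^{-1}\|\partial_tR\|+|H|,\qquad \mathsf d=\Lambda^2\big(\|\nabla v\|^2+\|\theta\|^2+\mu|z|^2\big)+\|\partial_tv\|^2 .$$

**Step 1: the effective velocity.** Define $\varphi(t)\in\mathcal H$ by $\mathfrak a(\varphi,\phi)=L(\phi)$ for all $\phi\in\mathcal H$. We claim that
$$\|\nabla\varphi\|+\|R\|\sim\|\theta\|+\mu^{1/2}|z|+\|R\|. \tag{17}$$
The bound $\lesssim$ follows from (15). For the converse we use two test functions.

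* Let $\chi(x_1)=\chi_0(\Lambda x_1)$, where $\chi_0\in C_c^\infty((-b,0])$ and $\chi_0(0)=1$. Take $\bar\rho\phi=(\chi,\,ik|k|^{-2}\partial_1\chi)$. This field is divergence free, and $\|\nabla\phi\|\lesssim\mu^{-1/2}$. The second formula for $L$ gives $\mu^{1/2}|z|\lesssim\|\nabla\varphi\|+\|R\|$.
* Let $\psi(x_1)=\int_{-b}^{x_1}e^{-|k|(x_1-y)}\theta(y)\,dy$. Take $\bar\rho\phi=(\psi,\,-ik|k|^{-1}\psi)$. Then $\operatorname{div}(\bar\rho\phi)=\theta$ and $\|\nabla\phi\|\lesssim\|\theta\|$. The first formula for $L$ gives $\|\theta\|\lesssim\|\nabla\varphi\|+\mu^{1/2}|z|+\|R\|$.

This proves (17). Since $\varphi$ is linear in $(\theta,z,R)$, the equations for $\theta$ and $z$ also give
$$\|\partial_t\varphi\|\lesssim\Lambda^{-1}\big(\|\partial_t\theta\|+|\partial_tz|+\|\partial_tR\|\big)\lesssim\|\nabla v\|+N .$$

Let $\mathcal L$ be the self-adjoint operator on $L^2(I)$ defined by $\mathfrak a$. By (16), $u=v-\varphi$ solves
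$$\bar\rho\partial_tu+\mathcal Lu=F-\bar\rho\partial_t\varphi,\qquad u(0)\in\mathcal H .$$
Expanding in eigenfunctions of $\bar\rho^{-1}\mathcal L$ shows that $u$ is continuous in $\mathcal H$, that $\partial_tu$ and $\mathcal Lu$ are locally square integrable, and that
$$\frac d{dt}\mathfrak a(u,u)+\|\bar\rho^{1/2}\partial_tu\|^2+\|\bar\rho^{-1/2}\mathcal Lu\|^2=\|\bar\rho^{-1/2}(F-\bar\rho\partial_t\varphi)\|^2 .$$
From $\|\nabla u\|^2\lesssim\|\mathcal Lu\|\|u\|$ and (15) we get $\Lambda\|\nabla u\|\lesssim\|\mathcal Lu\|$. Using $\varphi=v-u$ in (17), and $\partial_tv=\partial_tu+\partial_t\varphi$, we conclude that
$$\frac d{dt}\mathfrak a(u,u)+c\,\mathsf d\le C\big(\Lambda^2\|\nabla v\|^2+N^2\big). \tag{18}$$

**Step 2: the energy identity.** The equations for $\theta$ and $z$ give $\kappa\partial_t\pi+\operatorname{div}(\bar\rho v)=\kappa(G+g\tilde K)$. Let
$$\mathsf e_0=(\bar\rho v,v)+(\kappa\pi,\pi)+g\bar\rho(0)|z|^2 .$$
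Taking $\phi=v$ in (16) yields
$$\tfrac12\mathsf e_0'+\mathfrak a(v,v)=\operatorname{Re}\big[(F,v)-(R,\partial_1v)+(\kappa(G+g\tilde K),\theta)+g\Upsilon\,\overline z\,\big],$$
where
$$\Upsilon=\int_I\kappa\,\big(G+ge^{|k|x_1}K\big)\,e^{|k|x_1}dx_1+\bar\rho(0)K .$$

If $|k|>1$, then $K=0$ and $|\Upsilon|\lesssim|k|^{-1/2}\|G\|$. If $|k|\le1$, replace the exponentials by $1$, at a cost of $C|k|(\|G\|+|H|)$. Since $g\int_I\kappa+\bar\rho(0)=\bar\rho(-b)$, what remains is $\int_I\kappa G+\bar\rho(-b)K=\bar\rho(-b)H$. In both cases $|\Upsilon|\lesssim\mu^{1/2}\|G\|+|H|$. As $H=0$ for $|k|>1$, it follows that
$$\Lambda^2\mathsf e_0'+c\Lambda^2\|\nabla v\|^2\le C\big(N\mathsf d^{1/2}+|H||z|\big).$$

Add a small multiple of (18). For $\mathsf e=\Lambda^2\mathsf e_0+c_0\,\mathfrak a(u,u)$ with $c_0$ small,
$$\mathsf e'+c\,\mathsf d\le C\big(N^2+|H||z|\big). \tag{19}$$
By (15) and (17),
$$\mathsf e+\|R\|^2\sim\|\nabla v\|^2+\Lambda^2(\|\theta\|^2+|z|^2)+\|R\|^2,\qquad \mu\,\mathsf e\lesssim\mathsf d+N^2. \tag{20}$$

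**Step 3: the time weight.** Let $W_1=w_{-\lambda,m+\ell}(1+c_1\mu t)^\ell$. By (10), $W_1\sim W$. Since $\partial_tW_1^2\le2\ell c_1\mu W_1^2$, inequalities (19) and (20) give, for small $c_1$,
$$(W_1^2\mathsf e)'+cW^2\mathsf d\le CW^2\big(N^2+|H||z|\big).$$
Put $H_*=\langle t\rangle^\ell|k|^{-\lambda}|H|$, which vanishes for $|k|>1$. As $2\ell>1$, we have $W|H|\lesssim H_*(\langle t\rangle^{-\ell}+|k|)$. Therefore
$$W^2|H||z|\lesssim H_*\big(\langle t\rangle^{-\ell}W\mathsf e^{1/2}+W\mathsf d^{1/2}\big),$$
and so
$$(W_1^2\mathsf e)'+cW^2\mathsf d\le C\big(W^2N^2+H_*^2+\langle t\rangle^{-2\ell}W_1^2\mathsf e\big).$$
The factor $\langle t\rangle^{-2\ell}$ is integrable. Also, because $W$ increases in $t$,
$$W(t)^2\|R(t)\|^2\le2\int_t^\infty W^2\|R\|\|\partial_tR\|\,dt'\le\int_0^\infty W^2N^2dt' .$$
Gronwall's inequality and (20) now give
$$\begin{aligned}
\sup_tW^2\big(\|(\nabla v,\Lambda\theta)\|^2&+|\Lambda z|^2\big)+\int_0^\infty W^2\mathsf d\,dt\\
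&\lesssim W(0)^2\big(\|(\nabla v_0,\Lambda\theta_0)\|^2+|\Lambda z_0|^2\big)+\int_0^\infty(W^2N^2+H_*^2)\,dt .
\end{aligned}$$
The integral of the right side over $k$ is $\lesssim[U_0]_0^2+\|\mathbf F\|_Y^2$.

**Step 4: vertical derivatives.** Define $\tau=T_0e_1+R$. Since $\partial_tv\in L^2(I)$, (16) shows that $\tau\in H^1(I)$, that $\tau(0)=0$, and that the first equation of (9) holds. That equation bounds $\partial_1\tau$, and the definition of $\tau$ bounds $\Lambda\tau$. Thus $\|\nabla\tau\|^2\lesssim\mathsf d+N^2$.

Write $v^h=(v^2,v^3)$. The first component of $\tau$ is $\tau^1=\varepsilon_1\operatorname{div}v-2\varepsilon\nabla_h\cdot v^h-\bar\rho\theta+R^1$. Use it to eliminate $\operatorname{div}v$ from the equation for $\theta$:
$$\partial_t\theta+\gamma\theta=S:=-\frac{p'(\bar\rho)}{\varepsilon_1}\big(\tau^1-R^1+2\varepsilon\nabla_h\cdot v^h\big)+g(v^1-\widetilde{v^1})+G, \tag{21}$$
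where $\gamma=\bar\rho p'(\bar\rho)/\varepsilon_1>0$. We have $\|S\|_{H^1(I)}\lesssim\mathsf d^{1/2}+N+\|\partial_1(R,G)\|$, and
$$\|\theta(t)\|_{H^1(I)}\lesssim e^{-ct}\|\theta_0\|_{H^1(I)}+\int_0^te^{-c(t-t')}\|S(t')\|_{H^1(I)}\,dt' .$$
Since $V(t)\le\langle t-t'\rangle^\ell V(t')$, Young's inequality bounds $V\|\partial_1\theta\|$ in $L^2_t\cap L^\infty_t$.

Next, $\mathsf C_0\partial_1v$ equals $\tau-R+\bar\rho\theta e_1$ plus a linear expression in $\nabla_hv$. This bounds $V\|\partial_1^2v\|$ in $L^2_t$. Integrating in $k$, we obtain every term of $\|U\|_X$ except $\|\partial_t\theta\|_Z$. That one follows from $\partial_t\theta=\Theta_0v+G$ and (15).

For almost every $k$, $(v,\theta,z)$ is continuous in $\mathcal H\times H^1(I)\times\mathbb C$. The suprema in $t$ were bounded before integrating in $k$, so continuity in $[\,\cdot\,]_0$ follows by dominated convergence. ∎

## 5. Proof of the theorem

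### 5.1 The coefficients

Let $\|U\|_X\lesssim\nu$ and $\xi=\xi_0+\int_0^tv$. Since $\ell>\frac12$, Cauchy–Schwarz gives
$$\int_0^\infty\|(v,\nabla v,\nabla^2v)\|_M\,dt=\int_0^\infty\langle t\rangle^{-\ell}\|(v,\nabla v,\nabla^2v)\|_V\,dt\lesssim\|U\|_X. \tag{22}$$
Recall that $M$ decreases in $t$, and note that $\xi_0^1=\zeta_0-\int_{x_1}^0\partial_1\xi_0^1$. Hence
$$\|\Xi\|_{\mathcal M}+\sup_t\|\xi^1\|_{\sigma,\sigma}\lesssim E_{s+\ell}(0)^{1/2}+\|U\|_X\lesssim\nu. \tag{23}$$
The first inequality also holds for differences, by linearity.

Call $B$ a *small coefficient* if $\|B\|_{\mathcal M}\lesssim\nu$ and $B\in\mathcal M$ is a Lipschitz function of $U$ and of the data. By (23) and Lemma 2, the coefficients of every expression $\mathsf B[\cdot]$ are small. So is $\beta-\beta_0$, by two applications of Lemma 2, because $\int_{-b}^{x_1}$ is bounded on $\mathcal M$.

### 5.2 The sources

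**The sources $R$ and $G$.** Since $\mathcal M$ acts on $Z$, we have $\|(R,G)\|_Z\lesssim\nu\|U\|_X$. The derivative $\partial_tR$ consists of terms $B\nabla_h\partial_tv$, $B\partial_t\theta$ and $\partial_tB\,(\nabla_hv,\theta)$ with small $B$. Use (14), with $\omega=W/\Lambda$ for the first kind and $\omega=W$ for the others:
$$\|\Lambda^{-1}\partial_tR\|_{L^2W}\lesssim\nu\|(\partial_tv,\partial_t\theta)\|_{L^2W}+\nu\|(\nabla v,\theta)\|_{L^\infty W}.$$

**The source $F$.** Since $n=Pn$, (14) gives
$$|\Lambda n|_W+\|\nabla\tilde n\|_W\lesssim\nu\|\theta\|_W. \tag{24}$$
Again by (14), $\|\partial_1\mathsf B[\tau]\|_W\lesssim\nu\|\nabla\tau\|_W$ and
$$\|\nabla_h\mathsf B[\nabla v,\theta]\|_{L^2W}\lesssim\|\mathsf B[\nabla v,\theta]\|_Z\lesssim\nu\|U\|_X .$$
The last two terms of $F$ are bounded by (14) and (24). So $\|F\|_{L^2W}\lesssim\nu\|U\|_X$.

**The source $H$.** Since $J\mathcal Ae_1=\partial_2\eta\times\partial_3\eta$, every term of $\mathcal A_{21}$ and $\mathcal A_{31}$ contains a factor $\nabla_h\xi^1$. So the integrand of $H$ in (8) is a sum of terms
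$$\theta\,\partial_t\beta,\qquad Bu\ \text{ with }\ u\in\{\nabla_hv,\ v^1|_\Sigma-\widetilde{v^1}\},\qquad \nabla_h\xi^1\,(B_0(x_1)+B)\,\partial_1v,$$
where $B$ is small and $B_0$ is smooth. As $|1-e^{|k|x_1}|\le b|k|$, both choices of $u$ satisfy $\|u\|_{\sigma-1,\sigma-1}\lesssim\|\nabla v\|_{\sigma,m}$. Apply (13), placing $\theta$, $u$ and $\nabla_h\xi^1$ respectively in $\dot H^{\sigma-1}$, and integrate in $x_1$. With (14) this gives
$$\langle t\rangle^\ell|H|_{\dot H^{-\lambda}}\lesssim\|\partial_t\beta\|_V\|\theta\|_W+\nu\|\nabla v\|_W+\|\xi^1\|_{\sigma,\sigma}\|\nabla v\|_W .$$
The $L^2_t$ norm of the right side is $\lesssim\nu\|U\|_X$.

Every term estimated above is a bounded multilinear expression. It has one factor $U$ and at least one factor that is a small coefficient or $\xi^1$. Differences are therefore estimated one factor at a time. If $\mathbf F'$ denotes the source map for a second datum at distance $\Delta$ from the first, we obtain
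$$\|\mathbf F(U)\|_Y\lesssim\nu\|U\|_X,\qquad \|\mathbf F(U)-\mathbf F'(U')\|_Y\lesssim\nu\big(\|U-U'\|_X+\Delta\big). \tag{25}$$

### 5.3 Existence

We have $\theta_0=q_0-g\tilde\zeta_0$ and $z_0=\zeta_0+n(0)$. So (24) gives $[U_0]_0\lesssim\mathcal E_{s+\ell}(0)^{1/2}\le\nu$. Likewise $[U_0-U_0']_0\lesssim\Delta$.

Map $U$ to the solution of (9) with data $U_0$ and sources $\mathbf F(U)$. By Proposition 3 and (25), for small $\nu$ this is a contraction of a ball of radius $C\nu$ in $X$. Its fixed point satisfies
$$\|U\|_X\lesssim\mathcal E_{s+\ell}(0)^{1/2},\qquad \|U-U'\|_X\lesssim\Delta. \tag{26}$$
By Section 2 it gives a global strong solution of (1).

### 5.4 The estimates

Leave aside the terms containing $Q$ for the moment. The other terms in (4) are bounded by
$$\begin{aligned}
&\sup_t\Big(\|(\nabla v,\Lambda q)\|_W^2+|\Lambda\zeta|_W^2+\|\partial_1q\|_V^2\Big)\\
&\qquad+\|(\Lambda\nabla v,\partial_tv,\nabla\tilde\zeta)\|_{L^2W}^2+\|(\nabla^2v,\nabla q,\partial_t\partial_1q)\|_{L^2V}^2 .
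\end{aligned}$$
Here we used $|\zeta|_{\sigma+1,r-1/2}\sim\|\nabla\tilde\zeta\|_{\sigma,r-1}$, which follows from (15). Now
$$\zeta=z-n,\qquad q=\theta+g\tilde\zeta,\qquad \partial_tq=\partial_t\theta+g\widetilde{v^1}.$$
So by (15) and (24) the whole expression is $\lesssim\|U\|_X^2$.

For $Q=\theta|_\Sigma$, the frequencies $|k|\ge1$ are controlled by the trace inequality $|\Lambda^{1/2}Q|_V\lesssim\|(\theta,\nabla\theta)\|_V$ and its analogue for $\partial_tQ$.

For the low frequencies, restrict (21) to $\Sigma$. There the condition $\tau=0$ expresses $\partial_1v$ linearly in terms of $(\nabla_hv,Q)$. Hence
$$\partial_tQ+\gamma(0)Q=\mathsf B[Q,\nabla_hv]-\frac{2\varepsilon p'(\bar\rho(0))}{\varepsilon_1}\nabla_h\cdot v^h\qquad\text{on }\Sigma. \tag{27}$$
With the coefficients now known, this is a linear ordinary differential equation for $Q$. Consider the three nested spaces with norms $|\cdot|_{a,m}$, $a\in\{-\lambda,\sigma-1,\sigma\}$. In each of them:

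* the map $Q\mapsto\mathsf B[Q]$ has norm $O(\nu)$, by (12);
* $|Q_0|_{a,m}^2\lesssim\mathcal E_{s+\ell}(0)$;
* $|\nabla_hv|_{a,m}\lesssim\|\Lambda\nabla v\|_{a+1,m}$, by (15).

So (27) has a unique continuous solution in each space. These solutions all equal $Q$, which lies in the largest space by the trace inequality. Therefore
$$|Q(t)|_{a,m}\lesssim e^{-ct}|Q_0|_{a,m}+\int_0^te^{-c(t-t')}\|\Lambda\nabla v(t')\|_{a+1,m}\,dt' .$$
Let $\omega=w_{-\lambda,m}+\langle t\rangle^\ell w_{\sigma-1,m}$. Young's inequality and (27) give
$$|Q|_{L^\infty\omega}+|(Q,\partial_tQ)|_{L^2\omega}\lesssim\mathcal E_{s+\ell}(0)^{1/2}+\|\Lambda\nabla v\|_{L^2W}.$$
Together with (26), this completes the proof of (4).

The first inequality in (5) follows from (4) and (22), since $w_{\sigma,m}\le M$. The second follows from (4) and
$$\int_0^t\|(\nabla v,\nabla^2v)\|_{\sigma,m+\ell}\,dt'\lesssim t^{1/2}\|U\|_X .$$

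Continuity in $\mathfrak F_{s+\ell}$ follows from Proposition 3, equation (27), and the equations $\partial_t\xi=v$ and $\partial_t\zeta=v^1|_\Sigma$. In particular $\nabla\xi(t)\in L^2$, because $W\gtrsim1$.

The same bounds apply to the difference of two solutions. The only new terms come from differences of coefficients in $n$ and in (27), and these are $O(\Delta)$ by (26). This proves Lipschitz dependence on the data.

### 5.5 Uniqueness

A weak solution satisfies $\partial_t\xi=v$ and
$$\frac d{dt}\int_\Omega\bar\rho v\cdot\phi=-\int_\Omega(\mathcal T:\nabla\phi+g\bar\rho\phi^1)$$
for all $\phi\in{}_0H^1$ with bounded support. Let $(\xi',v')$ be a weak solution in the class of the theorem, with the same data as our solution $(\xi,v)$. Put $w=v-v'$ and $D=\nabla(\xi-\xi')=\int_0^t\nabla w$.

Our solution satisfies $\|\nabla\xi\|_{L^\infty}\le C_*\nu$ and $\nabla v\in L^2_tL^\infty$. As long as $\|\nabla\xi'\|_{L^\infty}\le2C_*\nu$, we have pointwise
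$$|\mathcal T-\mathcal T'-\mathbb Sw|\lesssim\nu|\nabla w|+(1+|\nabla v|)|D| .$$
So $\mathcal T-\mathcal T'\in L^2_tL^2$, and we may test the difference of the equations with $w$. The coercivity of $\mathfrak a$ and $\partial_tD=\nabla w$ give
$$\frac d{dt}\int_\Omega\big(\bar\rho|w|^2+|D|^2\big)\lesssim\big(1+\|\nabla v\|_{L^\infty}^2\big)\int_\Omega|D|^2 .$$
By Gronwall's inequality the two solutions agree on this time interval, so $\|\nabla\xi'\|_{L^\infty}\le C_*\nu$ there. By continuity the interval is all of $[0,t_0]$. The theorem is proved. ∎
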